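\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mt}[theorem]{Main Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{context}[theorem]{Context}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\sd}{\mathbin\triangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\stage}[1]{\medskip\noindent\underline{#1}.\ }

\begin{document}
\title{Isomorphisms of internal structures are somewhere internal}
\author{Claude}
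\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in ZFC that every nonstandard universe has an elementary extension in which each relation with internal rows and columns agrees, up to small errors, with an internal relation on a big internal set. Bigness is measured by an internal norm. This covers all internal ideals, and also counting and measure on pseudo-finite sets of every nonstandard size. Consequently every isomorphism between internal structures, whatever their theory, is somewhere internal along each formula. As an application, isomorphisms of quasirandom graphs are internal, and (with global choice) any property of finite graphs is expressible on almost all graphs in some fully compact logic.

The construction uses a tower of universes, each of which regards the previous one as built with diamond. A black box makes the given relation locally definable somewhere in the tower, and we then bring the definition down one floor at a time.
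\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

To prove that a second order quantifier is compact, one builds models in which the objects it ranges over are definable. For Boolean algebras and ordered fields this was done from CH or diamonds in \cite{RS} and \cite{Sh107}. These hypotheses were then removed one class at a time: for ordered fields in \cite{MS}, for atomless Boolean rings in \cite{Sh384}, and for atomic ones in \cite{Sh482}. The obstacle in the last case was pseudo-finite algebras, which needed a construction of their own.

Behind these results is the problem of an arbitrary theory $\mathfrak t$, see \cite[Question 5.1]{Sh482}. To our knowledge it has been approached only by forcing or with extra hypotheses; see \cite{Sh107}, \cite{Sh800} and, for ultraproducts, \cite{Sh405}, \cite{Sh509}. In this generality full definability is impossible, as pure sets and dense orders show. What diamond gives is a local conclusion: for each notion of bigness, an isomorphism is definable on some big set, up to small errors.

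We prove this conclusion in ZFC, in one model, for all structures at once, pseudo-finite ones included. The only property of an isomorphism $f:A\to B$ that we use is that the relation $B\models\varphi(f(a),c)$ is internal in each of $a,c$ when the other is fixed. So the Main Theorem \ref{main} passes from separate to joint definability, much as Namioka's theorem \cite{Na} passes from separate to joint continuity. For stable relations it is automatic (Remark \ref{sharp}). Its content lies on the unstable side, where it applies to every ladder of nonstandard length (Conclusion \ref{iso}).

The theorem has limits. It concerns models of set theory, and it asks that the norm not be extremely small relative to its domain. It is local, so it does not list the theories in Question 5.1, and it does not replace the global theorem of \cite{Sh482} on atomic Boolean rings. A case where it does give a global result is treated in \S6.

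Here is the method. As in \cite{MS}, we put a model built with diamond (\S2) inside a nonstandard set theory, and extend by definable types and a black box with almost disjoint intervals. But a pseudo-finite set carries no non-algebraic definable type. We therefore use a tower of set theories in which every infinite set is regarded as infinite on some floor (\S3). The elements added by the black box (\S4) are amalgamated by the Halpern--L\"auchli theorem, in the spirit of \cite{HLe}. This gives a definition of the relation on some floor, but with errors, and the errors prevent a direct appeal to diamond. They are controlled by an interchange of limits, obtained by adding blocks of elements in reverse order (\S5).

\begin{notation}
1) For $E\subseteq X\times Y$ the rows are $E_a\subseteq Y$ and the columns are $E^b\subseteq X$. A set $z$ \emph{separates} $(Z^+,Z^-)$ if $Z^+\subseteq z$ and $z\cap Z^-=\emptyset$.

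2) In a partial order, $q\le p$ means that $q$ is stronger.

3) ``Definable'' allows parameters. If $\gA\prec\gB$, the \emph{trace} of a relation of $\gB$ is its restriction to $\gA$. We call $\gB$ \emph{conservative} over $\gA$ if the traces of definable relations are definable in $\gA$.
\end{notation}

\section{Norms: basic definitions and examples}

\begin{definition}
A \emph{universe} is a many-sorted structure $(V^n,\in)_{n<\omega}$ satisfying the following axioms: $V^0$ is transitive and contains $\omega$; $V^{n+1}$ is the power set of $V^n$ (extensionality, and comprehension for all formulas); each $V^n$ can be well ordered. Its sets are called \emph{internal}, and are identified with their extensions.
\end{definition}

For limit $\theta>\omega$, the sequence $(V_{\theta+n})_{n<\omega}$ is a universe, so every structure belongs to one. Mathematics of bounded rank can be carried out inside any universe.

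\begin{definition}
Work in a universe.

1) A \emph{norm} on an internal set $X$ is an internal monotone function $\nu$ from the internal subsets of $X$ to the natural numbers, with $\nu(\emptyset)=0$ and
\[\nu(A\cup B)\le\max(\nu(A),\nu(B))+1.\]

2) For internal $X,Y$, a relation $E\subseteq X\times Y$ is \emph{separately internal} if all its rows and columns are internal.
\end{definition}

\begin{example}\label{ex}
1) An internal proper ideal gives a norm, equal to $0$ on the ideal and to a fixed nonstandard number elsewhere.

2) On a pseudo-finite set, $\lfloor\log_K|A|\rfloor$ is a norm for each $K\ge2$ (with value $0$ at $\emptyset$).

3) For an internal finitely additive probability measure $\mathbf m$ and $\delta>0$, the function $\max(0,\lfloor\log_2(\mathbf m(A)/\delta)\rfloor)$ is a norm.

4) If $\nu$ is a norm, so are $\max(0,\nu-r)$ and $\lfloor\nu/\ell\rfloor$.
\end{example}

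\begin{mt}[ZFC]\label{main}
Every universe $M$ has an elementary extension $N$ with a nonstandard integer $d$, smaller than all nonstandard integers of $M$, such that the following holds in $N$. Let $\nu$ be a norm on $X$ which is \emph{adequate}, meaning that $\nu(X)$ is nonstandard and
\begin{enumerate}
\item[$(*)$] either $\nu(X)\ge d$, or $X$ is pseudo-finite and $|X|\le F(\nu(X))$ for some primitive recursive $F$.
\end{enumerate}
Then for every separately internal $E\subseteq X\times Y$ there are internal $D\subseteq X$ and $R\subseteq X\times Y$, and an integer $r<\nu(D)$, such that $\nu(D)-r$ is nonstandard and
\[\nu\bigl(D\cap(E^b\sd R^b)\bigr)\le r\qquad\text{for all }b\in Y.\]
\end{mt}

For an internal ideal $J$ (take the value $d$ in \ref{ex}(1)), this says that $D\notin J$ and all the errors are in $J$. By \ref{ex}(4), the gap $\nu(D)-r$ can be made to exceed any $\ell$ for which $\lfloor\nu/\ell\rfloor$ is adequate.

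\begin{remark}\label{sharp}
1) In a universe with nonstandard integers, neither the errors nor the passage to $D$ can be avoided. For the first, consider the graph of an external permutation. For the second, let $f$ be an automorphism of the internal rational order which acts by a fixed non-trivial internal map on $[i,i+1]$ for an external set of integers $i$, and is the identity elsewhere. Consider the relation $f(a)<b$ and the nowhere dense ideal.

2) If $E$ is stable, the conclusion holds in every universe. Let the standard number $h\ge1$ exceed the heights of binary $E$-trees, and put $n=\lfloor\nu(X)/2h\rfloor$. Some $D$ with $\nu(D)\ge\nu(X)-hn$ is not split by any column into two parts of norm $\ge\nu(D)-n$. The large sides of the columns form a complete $E$-type. By stability it is defined by a Boolean combination $Z$ of rows, and $R=X\times Z$ works.
\end{remark}

\section{Constructing models in $\aleph_1$ under $\diamondsuit^*$}

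This section adapts the omitting of types in \cite{RS} and \cite{Sh107}. It will be applied only in $L$, where $\diamondsuit^*$ holds \cite{De}.

\begin{context}
$U$ is a universe with nonstandard integers, and its internal objects are called \emph{inner}. Given an inner norm, an inner set is \emph{null} if its norm is standard, and \emph{positive} otherwise. An inner norm on $X$ is \emph{restricted} if $U$ believes that $X$ is finite, or that the norm comes from a $\sigma$-complete ideal as in \ref{ex}(1).
\end{context}

\begin{definition}\label{comp}
$U$ is \emph{complicated} if (a) holds, and (b), (c) hold for every inner norm $\nu$ on a positive set $X$. It is \emph{weakly complicated} if (a), (d) hold, and (b), (c) hold for every restricted such $\nu$.
\begin{enumerate}
\item[(a)] Let $Z^+,Z^-$ be subsets of an inner set. If $(Z^+\cap Y_0,Z^-\cap Y_0)$ is separated by an inner set for each countable $Y_0$, then so is $(Z^+,Z^-)$.
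\item[(b)] Let $Y$ be inner. For $b\in Y$ let $P^b,Q^b$ be disjoint inner subsets of $X$ with $X\setminus(P^b\cup Q^b)$ null; the dependence on $b$ need not be inner. Suppose that for each $x\in X$ an inner set separates $(\{b:x\in P^b\},\{b:x\in Q^b\})$. Then there are a positive $D$ and an inner family $(h^b)_{b\in Y}$ such that all the sets $D\cap(h^b\sd P^b)$ are null.
\item[(c)] There is a $\sigma$-complete ideal $\nu^\sigma$ on $X$ whose inner members are exactly the null sets, with the following property. For each $A\notin\nu^\sigma$ there is a positive inner $B$ such that $A\cap B'\notin\nu^\sigma$ for all positive inner $B'\subseteq B$.
\item[(d)] If $U$ believes that $V$ is an ultrafilter on a countable set $T$, then some countable $T_0\subseteq T$ meets every member of $V$.
\end{enumerate}
\end{definition}

\begin{claim}[$\diamondsuit^*$]\label{dia}
Every countable universe $U_0$ with nonstandard integers has a complicated elementary extension and a weakly complicated one, each of size $\aleph_1$.
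\end{claim}

\begin{proof}
Call all norms admissible in the first case, and the restricted ones in the second. We build a continuous elementary chain $(U_\alpha)_{\alpha<\omega_1}$ of countable universes, with union $U$ coded on $\omega_1$. We also build increasing countable $H_\alpha\prec H(\aleph_1)$, containing $U_\alpha$ and the $\alpha$-th family of the $\diamondsuit^*$-sequence.

At step $\alpha$, take an admissible norm $\nu_\alpha$ and a positive $D_\alpha$ in $U_\alpha$, so that each such pair from $U$ is taken stationarily often. Choose a filter of positive sets of $U_\alpha$ which contains $D_\alpha$ and meets every dense set in $H_\alpha$. It is an ultrafilter. Let $U_{\alpha+1}$ be the ultrapower by inner functions, and let $a_\alpha$ be the class of the identity. Then $a_\alpha$ lies in no null set of $U_\alpha$.

Given finitely many relations on $U$, for a club of $\alpha$ their restrictions to $U_\alpha$ lie in $H_\alpha$ and form an elementary substructure. (We always include the predicate ``standard''.) Call these $\alpha$ \emph{good}. Genericity gives:
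\begin{enumerate}
\item[$(1)$] If a family $(B_i)\in H_\gamma$ consists of inner sets of $U_\gamma$ none of which contains $a_\gamma$, then some $D$ in the $\gamma$-th filter meets every $B_i$ in a null set.
\end{enumerate}
Indeed, the positive sets which have this property or lie inside some $B_i$ are dense. From (1) we deduce:
\begin{enumerate}
\item[$(2)$] If $Z^\pm\in H_\alpha$ are subsets of $U_\alpha$ separated by an inner set of $U$, then they are separated by an inner set of $U_\alpha$.
\end{enumerate}
It suffices to pass from $U_{\gamma+1}$ to $U_\gamma$ for $\gamma\ge\alpha$. Let $h(a_\gamma)$ separate, and put $h^b=\{x:b\in h(x)\}$. By (1) there is a positive $D$ such that $D\setminus h^b$ is null for $b\in Z^+$ and $D\cap h^b$ is null for $b\in Z^-$. Then $\{b:\nu_\gamma(D\cap h^b)>\nu_\gamma(D\setminus h^b)\}$ separates.

Clause (a) follows from (2) at a good $\alpha$, by elementarity.

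For (b), take a good $\alpha$ with $\nu_\alpha=\nu$. The sets $\{b\in U_\alpha:a_\alpha\in P^b\}$ and $\{b\in U_\alpha:a_\alpha\in Q^b\}$ lie in $H_{\alpha+1}$ and partition $Y\cap U_\alpha$. By (2) they are separated by some $h(a_\alpha)\in U_{\alpha+1}$. So $a_\alpha\notin h^b\sd P^b$ for all $b\in Y\cap U_\alpha$. Now apply (1) and elementarity.

For (c), let $A\in\nu^\sigma$ iff $\{\alpha:\nu_\alpha=\nu,\ a_\alpha\in A\}$ is not stationary. Its inner members are the null sets. Suppose that $A$ has no $B$ as required. Then the positive inner $B'$ with $A\cap B'\in\nu^\sigma$ are dense. For a club of $\alpha$, if $\nu_\alpha=\nu$ then $a_\alpha$ lies in such a $B'\in U_\alpha$, by genericity. For a club of $\alpha$, if $\nu_\alpha=\nu$ then $a_\alpha\notin A\cap B'$ for all such $B'\in U_\alpha$, by diagonal intersection. So $A\in\nu^\sigma$.

For (d), let $V,T\in U_\alpha$ and $T_0=T\cap U_\alpha$. We show by induction on $\gamma\ge\alpha$ that $T_0$ meets each member of $V$ in $U_\gamma$. Suppose that $h(a_\gamma)\in V$ misses $T_0$, and put $B_t=\{x:t\in h(x)\}$. By (1) there is a positive $D$ such that $h(x)\in V$ for $x\in D$, and $D\cap B_t$ is null for $t\in T_0$. If $U_\gamma$ believes that $D$ is finite, then $\bigcap_{x\in D}h(x)\in V$ contains some $t\in T_0$, so $D\subseteq B_t$, which is absurd. Otherwise $\nu_\gamma$ comes from a $\sigma$-complete ideal. Then some $x\in D\cap U_\gamma$ lies outside all the null sets of the form $D\cap B_t$, and $h(x)$ misses $T_0$. This contradicts the induction hypothesis.
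\end{proof}

\section{Towers and definable types}

\begin{definition}
A \emph{tower} is a sequence $(W_k)_{k<\omega}$ of universes, viewed as one many-sorted structure. In it, $W_{k+1}$ has a named element of its lowest sort which it believes to be a complicated universe if $k=0$, and a weakly complicated one if $k>0$. The sorts of this element with standard index form $W_k$. We also name a well ordering of each sort, so the language is countable and there are definable Skolem functions.

Write $N=W_0$, and let $I_k$ be the set of integers of $W_k$ for $k\ge1$. The tower is \emph{slender} if $\bigcap_kI_k=\omega$.
\end{definition}

\begin{remark}\label{facts}
The following hold because $W_{k+1}$ can prove them about any universe that it contains.

1) $I_1\supsetneq I_2\supsetneq\cdots$ are proper initial segments of the integers of $N$, closed under primitive recursive functions. In the eyes of $W_{k+1}$, ``standard'' means ``in $I_{k+1}$''.

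2) Every $W_k$-internal set is $W_{k+1}$-internal. Every set definable in the tower is $W_m$-internal for all large $m$; we then say that it has \emph{level} $m$.

3) A $W_k$-finite set of elements of one sort of $W_j$, where $j<k$, is $W_j$-internal. If $X\in N$ and $|X|\in I_k$, then $X$ is $W_k$-finite, so its $W_k$-internal subsets are $N$-internal.
\end{remark}

\begin{claim}\label{base}
For every universe $M$ there is a slender tower of size $|M|$ with $M\prec W_0$ and $I_1\cap M=\omega$.
\end{claim}

\begin{proof}
Suppose that $(W_0,\dots,W_k)$ is given, starting with $(M)$. It is interpreted in $W_k$. We find $W_{k+1}$ whose named element is an elementary extension of $W_k$, such that no nonstandard integer of the given $W_k$ is in $I_{k+1}$.

By compactness it is enough to treat finitely many sentences of the elementary diagram and finitely many nonstandard integers. These requirements, the axioms of universes, and the existence of a nonstandard integer form a consistent recursive theory. So they have a countable model in $L$. Apply \ref{dia} in $L$, and take for $W_{k+1}$ the universe $(V_{\omega_2+n})_{n<\omega}$ as computed in $L$.

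The union of the resulting chain is a tower, and each of its nonstandard integers lies outside some $I_k$.
\end{proof}

Let $U_m\subseteq U_{m+1}\subseteq\cdots$, where each $U_j$ is an ultrafilter of $W_j$ on one fixed set. Their union is a definable type. By \ref{facts}(3), $U_j$ has the finite intersection property in $W_{j+1}$, so any $U_m$ begins such a sequence. We use the same name for a definable type and for its canonical extensions to larger models.

Definable types over $\gA$ can be realized successively along any linear order, as in \cite{Ga}. The generated model is conservative over $\gA$. Moreover, a tuple of generators that come after an initial segment realizes, over the model generated by that segment, a type definable over $\gA$.

\begin{claim}\label{slender}
A conservative extension of a slender tower $\gA$ is slender.
\end{claim}

\begin{proof}
If a nonstandard $x$ lies in all $I_k$, then the trace of $[0,x)$ on $\gA$ is $\omega$. This set has some level $m\ge1$. Induction in $W_m$ gives $I_m=\omega$ in $\gA$, contrary to \ref{facts}(1).
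\end{proof}

We use the following case of the Halpern--L\"auchli theorem \cite{HL}, which holds in every universe. Let $T_1,\dots,T_r$ be finitely branching trees of height $\omega$ without maximal nodes, and colour $\prod T_i$ with two colours. Then there are nodes $t_i\in T_i$ of equal height and sets $A_i\subseteq T_i$ such that $\prod A_i$ is monochromatic and each immediate successor of $t_i$ has an extension in $A_i$.

Let $\bbQ$ be a partial order. A \emph{constraint} is a pair $(\bar q,\varphi)$, where $\bar q$ is an $r$-tuple of pairwise incompatible conditions and $\varphi\subseteq\bbQ^r$. A \emph{shrinking} is a map $s:\bbQ\to\bbQ$ with $s(p)\le p$. A set $\Gamma$ of constraints is \emph{consistent} if any finitely many of the requirements
\[s(\bar p)\in\varphi\qquad\bigl((\bar q,\varphi)\in\Gamma,\ \bar p\le\bar q\bigr)\]
are met by a single shrinking $s$, acting coordinatewise.

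\begin{claim}\label{hl}
If $\Gamma$ is consistent and $(\bar q,\varphi)$ is a constraint, then for some $\bar q'\le\bar q$ one of $(\bar q',\varphi)$, $(\bar q',\neg\varphi)$ can be added to $\Gamma$ consistently.
\end{claim}

\begin{proof}
Take an ultrafilter on the set of shrinkings such that each requirement of $\Gamma$ holds for almost all $s$. Colour $\bar p\le\bar q$ according to whether $s(\bar p)\in\varphi$ for almost all $s$. It suffices to find $\bar q'\le\bar q$ and a colour with this property: for each finite $F\subseteq\bbQ$ there is a shrinking $t$ such that $t(\bar p)$ has that colour for all $\bar p\in F^r$ below $\bar q'$. Given finitely many old and new requirements, $s\circ t$ then meets them for almost all $s$.

Suppose not. Then each $\bar q'\le\bar q$ has a finite $F(\bar q')$ which is a counterexample for both colours. Build labelled trees $T_i$, with root labelled $q_i$. The immediate successors of a node with label $p$ are labelled by $p$ and by the members of $F(\bar q')$ below $p$. Here $\bar q'$ ranges over the labels of tuples of nodes of that height whose $i$-th entry is the given node.

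Apply the Halpern--L\"auchli theorem to the colouring of the labels, and let $\bar q'$ label the nodes $t_i$. Send each $p\in F(\bar q')$ below $q'_i$ to the label of a node of $A_i$ extending a successor of $t_i$ labelled $p$. The $q'_i$ are incompatible, so this defines a shrinking, extended by the identity. It contradicts the choice of $F(\bar q')$.
\end{proof}

\begin{claim}\label{force}
Let $\bbQ$ be a partial order definable in a tower $\gA$. There is a relation $\bar q\Vdash\varphi$, between tuples of pairwise incompatible conditions and formulas with parameters, such that in all elementary extensions of $\gA$:
\begin{enumerate}
\item[(a)] for each $\varphi(\bar x,y)$, the relation $\bar q\Vdash\varphi(\bar x,y)$ of $(\bar q,y)$ is definable over $\gA$;
\item[(b)] strengthening $\bar q$ preserves $\Vdash$, and each $\bar q$ has a strengthening which \emph{decides} $\varphi$, that is, forces $\varphi$ or $\neg\varphi$;
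\item[(c)] finitely many statements forced by subtuples of $(q_1,\dots,q_n)$ hold together for some $p_1\le q_1,\dots,p_n\le q_n$.
\end{enumerate}
Call $p$ \emph{generic over} $\gA'\succ\gA$ if $\varphi(p)\Leftrightarrow p\Vdash\varphi$ for all $\varphi(x)$ over $\gA'$. Then:
\begin{enumerate}
\item[(d)] a generic condition lies in each dense open set definable over $\gA'$, and comparable generic conditions have the same type over $\gA'$;
\item[(e)] for each $q\in\gA'$ there is a \emph{generic type} below $q$ over $\gA'$, meaning a definable type whose realizations over any $\gA''\succ\gA'$ are below $q$ and generic over $\gA''$.
\end{enumerate}
\end{claim}

\begin{proof}
For large $m$ choose in $W_m$ a maximal consistent set $\Gamma_m$ of constraints of arity $\le m$, increasing with $m$. This is possible since consistency in $W_m$ implies consistency in $W_{m+1}$. Assign to each formula $\varphi(\bar x,y)$ a sufficiently large $m$, the same for $\varphi$ and $\neg\varphi$. Let $\bar q\Vdash\varphi(\bar x,c)$ mean that $(\bar u,\varphi(\bar x,c))\in\Gamma_m$ for some $\bar u\ge\bar q$. Then (a)--(c) follow from \ref{hl}.

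By (c), no member of an open set forces its complement. Together with (b) this gives (d).

For (e), choose increasing ultrafilters $U_m\in W_m$ on the cone below $q$, with $U_m$ containing all dense open sets of level $m$. The members of $U_m$ are somewhere dense, so the choice can be continued. Let $q'$ realize their union over $\gA''$. It decides every formula over $\gA''$. So $\{\varphi:q'\Vdash\varphi\}$ is a complete type, with a definition over $\gA'$ independent of $\gA''$. A realization $p$ lies in every open set over $\gA''$ which contains $q'$. Hence $p\le q$, and $p$ forces whatever $q'$ forces. So $p$ is generic.
\end{proof}

\section{The general construction}

\begin{context}
Given $M$, first extend it to contain a $d$ as in \ref{main}. Let $\mu\ge|M|$ be a strong limit cardinal of cofinality $\omega$, and let $\lambda=2^\mu=\mu^{\aleph_0}$. So $\lambda^\mu=\lambda$ and $\operatorname{cf}\lambda>\mu$. Let $\gB_0$ be a slender tower of size $\mu$ given by \ref{base}. After a conservative extension, we may fix distinct integers $\ell_s\in N\cap\gB_0$ for $s\in{}^{<\omega}\mu$.
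\end{context}

The next claim is a form of Shelah's club guessing \cite{Shg}.

\begin{claim}\label{guess}
Let $S\subseteq\lambda^+$ be a stationary set of ordinals of cofinality $\omega$. There are sets $C_\delta$, for some of the $\delta\in S$, each cofinal in $\delta$ and of order type $\mu\cdot\omega$, such that every club of $\lambda^+$ includes one of them.
\end{claim}

\begin{proof}
Call a subset of $\delta$ \emph{rich} if it includes a cofinal subset of $\delta$ of type $\mu\cdot\omega$. Write $\delta$ as an increasing union of sets $X_{\delta,\zeta}$, for $\zeta<\operatorname{cf}\lambda$, with $|X_{\delta,\zeta}|\le\lambda_\zeta<\lambda$. For each club $C$, some $X_{\delta,\zeta}\cap C$ with $\delta\in S$ is rich. Since an intersection of $\lambda$ clubs is a club, one $\zeta$ serves for all $C$.

There is a club $C^*$ such that every club includes some rich set $X_{\delta,\zeta}\cap C^*$ with $\delta\in S$. Otherwise build a decreasing sequence of $\lambda_\zeta^+$ clubs, each successor witnessing the failure of its predecessor. Take $\delta\in S$ for which $X_{\delta,\zeta}$ has rich intersection with the intersection of all of them. Then $X_{\delta,\zeta}$ loses a point at every step, which is impossible. Now choose $C_\delta$ inside $X_{\delta,\zeta}\cap C^*$ whenever this set is rich.
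\end{proof}

\begin{construction}\label{constr}
We build a continuous elementary chain of towers $\gB_\alpha$, for $\alpha<\lambda^+$, each of size $\le\lambda$. Its union is $\gB$.

There are two kinds of \emph{task}, described below, each given by countably many parameters. Split the ordinals of cofinality $\omega$ into $\lambda^+$ stationary sets and apply \ref{guess} to each. By bookkeeping, each task gets one of these sets after it appears. It is treated at those members $\delta$ for which $C_\delta$ consists of limit ordinals above the stage where it appeared. So for every task and every club $C$, the task is treated at some $\delta$ with $C_\delta\subseteq C$. For such $\delta$, let $c(\xi)$, $\xi<\mu\cdot\omega$, enumerate $C_\delta$, and put $e_n=c(\mu\cdot n)$.

\stage{(A) Ordinary stages} If no task is treated at $\alpha$, obtain $\gB_{\alpha+1}$ by realizing successively all definable types over $\gB_\alpha$. There are at most $\lambda^{\aleph_0}=\lambda$ of them. All non-limit stages are ordinary.

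\stage{(B) Trap stages} The task consists of a definable atomless partial order $\bbQ$, a relation $\Vdash$ as in \ref{force}, and a generic type $\mathbf g$ for the following order $\Pi$. The members of $\Pi$ are the maps $\pi:\omega^N\times\bbQ\to\bbQ$ of one fixed level with $\pi(\ell,p)\le p$, ordered pointwise.

Let $\pi_n\in\gB_{e_n+2}$ realize $\mathbf g$ over $\gB_{e_n}$. By \ref{force}(b),(d):
\begin{enumerate}
\item[$(\dagger)$] the images under $\pi_n$ of finitely many distinct pairs from $\gB_{e_n}$ are pairwise incompatible, and decide every formula over $\gB_{e_n}$.
\end{enumerate}
Assign to the nodes $t\in{}^{n+1}\mu$ distinct intervals $[\beta_t,\gamma_t)=[c(\xi),c(\xi+1))$ with $\mu\cdot n<\xi<\mu\cdot(n+1)$. A \emph{plan} is a family of conditions $(p_s:s\in{}^{<\omega}\mu)$ with $p_\emptyset\in\gB_{e_0}$ such that, whenever $s$ has length $n$ and $t$ is an immediate successor of $s$:
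\begin{enumerate}
\item[(i)] $p_t\in\gB_{\gamma_t}$ and $p_t\le q_s$, where $q_s=\pi_n(\ell_s,p_s)$;
\item[(ii)] the type of $p_t$ over $\gB_{\beta_t}$ is definable over $\gB_{e_n+2}$.
\end{enumerate}
There are at most $\lambda$ plans. Assign one to each $\eta\in{}^\omega\mu$, using all of them. Write $p^\eta_n,q^\eta_n$ for $p_{\eta\rest n},q_{\eta\rest n}$ in the plan of $\eta$.

Let $\gB_{\delta+1}$ be generated over $\gB_\delta$ by conditions $x_\eta$, for $\eta\in{}^\omega\mu$, such that $x_\eta\le q^\eta_n$ for all $n$, and
\[\varphi(x_{\eta_1},\dots,x_{\eta_r})\iff(q^{\eta_1}_n,\dots,q^{\eta_r}_n)\Vdash\varphi\text{ for all large }n.\]
Here the $\eta_i$ are distinct and $\varphi$ is over $\gB_\delta$. This type is complete by $(\dagger)$ and consistent by \ref{force}(c).

\stage{(C) Reversing stages} The task consists of definable sets $C,T$ and a sequence $(J_m,T_m,V_m)_{m\ge m_0}$. In $W_m$, $J_m$ is a proper $\sigma$-complete ideal on $C$, and $V_m$ is an ultrafilter on $T$ containing the countable set $T_m$. We require $V_m\subseteq V_{m+1}$, so that $\mathbf v=\bigcup V_m$ is a definable type.

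Fix $m\ge m_0$ and $n<\omega$. An ordinary stage has realized a type extending a fine ultrafilter of $W_m$. So in $\gB_\delta$ there is a $W_m$-finite set $\mathcal K$ containing every $K\subseteq C\times T^r$ of level $m$ from $\gB_{e_n}$, for all $r\le m$.

Work in $W_m$, inside $\gB_\delta$. The columns $K^{\bar t}$, for $K\in\mathcal K$ and $\bar t$ from $T_m$, generate a countable algebra of subsets of $C$. Choose $c_{m,n}\in C$ outside all members of this algebra which lie in $J_m$. Then there is an ultrafilter $U_{m,n}$ on $C$, disjoint from $J_m$, such that
\begin{enumerate}
\item[$(\ddagger)$] $K^{\bar t}\in U_{m,n}\iff c_{m,n}\in K^{\bar t}$, for $K\in\mathcal K$ and $\bar t$ from $T_m$.
\end{enumerate}
Extend $U_{m,n}$ to a definable type $\mathbf u_{m,n}$.

Obtain $\gB_{\delta+1}$ by realizing types along the order $\omega_1^*+\omega^*$. First come realizations $t_i$ of $\mathbf v$, for $i<\omega_1$, with larger $i$ coming earlier. Then come $a_l$, for $l<\omega$, with larger $l$ coming earlier. Each $a_l$ realizes some $\mathbf u_{m,n}$, and each of these types is used infinitely often.
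\end{construction}

\begin{claim}\label{cons}
If $\beta$ is not a trap stage, then $\gB$ is conservative over $\gB_\beta$. Hence $\gB$ is slender. Every infinite $N$-internal set has cardinality $\lambda^+$.
\end{claim}

\begin{proof}
We show by induction on $\alpha\ge\beta$ that $\gB_\alpha$ is conservative over $\gB_\beta$. Only the passage through a trap stage $\delta>\beta$ needs proof. Given $\varphi(x_{\eta_1},\dots,x_{\eta_r},y)$ over $\gB_\delta$, choose $n$ so that $e_n>\beta$, the parameters lie in $\gB_{e_n}$, and the $\eta_i\rest n$ are distinct. By $(\dagger)$, the trace on $\gB_\beta$ is
\[\{c\in\gB_\beta:(q^{\eta_1}_n,\dots,q^{\eta_r}_n)\Vdash\varphi(\bar x,c)\}.\]
This is the trace of a set definable in $\gB_\delta$, so the induction hypothesis applies.

Slenderness follows from \ref{slender}. An infinite $N$-internal set is therefore infinite in some $W_m$. So it carries a non-algebraic definable type, and gains elements at all large ordinary stages.
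\end{proof}

\section{Proving the main theorem}

We show that the universe $N$ of $\gB$ satisfies \ref{main}. Fix $E\subseteq X\times Y$ and $\nu$ as there, and write $g(b)=E^b$.

By slenderness there is a least $k\ge0$ with $\nu(X)\notin I_{k+1}$. Put $I=I_{k+1}$, and write $x>I$ if $x$ exceeds every member of $I$. If $k\ge1$, then $\nu(X)\in I_k$ and $\nu(X)<d$, so $|X|\in I_k$ by $(*)$. Thus in either case $W_{k+1}$ may apply \ref{comp}(b),(c) to $N$-internal norms on $X$, or on a family of subsets of $X$. (For $k\ge1$ the norms we use take values in $I_k$.) For these norms, ``null'' means ``of norm in $I$''.

\begin{definition}
An \emph{approximation of level $m$} is a triple $(D,r,G)$. Here $D\subseteq X$ is $N$-internal, $\nu(D)-r>I$, and $G$ is a $W_m$-internal function from $Y$ to $N$-internal subsets of $X$, with
\[\nu\bigl(D\cap(G(b)\sd g(b))\bigr)\le r\qquad\text{for all }b\in Y.\]
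\end{definition}

An approximation of level $0$ proves the theorem. Stage A produces one of some level. Stages B and C show that $G$, despite its errors, inherits a separation property from the rows of $E$. Stage D uses this to lower the level by one.

\stage{Stage A: There is an approximation of some level}
Let $\bbQ$ be the product of the order of $N$-internal sets $D\subseteq X$ with $\nu(D)>I$, under inclusion, and the binary tree of $W_{k+1}$. It is definable and atomless. Write $|p|\subseteq X$ for the first coordinate of $p$. Fix $\Vdash$ and $\mathbf g$, so that we have a task of kind (B).

Say that $p$ \emph{accepts} $b$ if $|p|\subseteq g(b)$, and \emph{rejects} $b$ if $|p|\cap g(b)=\emptyset$. The conditions which accept or reject $b$ form a dense open set, definable from $g(b)$. A formula $\chi(x,y)$ is \emph{correct at} $p$ if $\chi(p,b)$ holds for all $b$ accepted by $p$ and fails for all $b$ rejected by $p$.

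\begin{claim}\label{A1}
There are $\beta$, above the stage where the task appears, and a generic type $\mathbf p$ over $\gB_\beta$, such that at every realization of $\mathbf p$ over $\gB_\beta$ in $\gB$ some formula over $\gB_\beta$ is correct.
\end{claim}

\begin{proof}
Suppose not. Take a club of $\gamma$ such that $(\gB_\gamma,g)\prec(\gB,g)$ and $\gB_\gamma$ contains a counterexample for each such $\beta<\gamma$ and $\mathbf p$. Let the task be treated at $\delta$, with $C_\delta$ inside this club.

We build a plan. Given $p_s$, with $s$ of length $n$, take a generic type below $q_s$ over $\gB_{e_n+2}$. For each immediate successor $t$ of $s$, let $p_t\in\gB_{\gamma_t}$ realize this type over $\gB_{\beta_t}$, with no formula over $\gB_{\beta_t}$ correct at $p_t$.

This plan is assigned to some $\eta$. Pick $a\in|x_\eta|$. By \ref{cons}, the trace of the row $E_a$ on $\gB_{\delta+1}$ is definable there. So for some $\varphi$ over $\gB_\delta$ and distinct $\eta,\eta_1,\dots,\eta_r$,
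\[b\in E_a\iff\varphi(x_\eta,x_{\eta_1},\dots,x_{\eta_r},b)\qquad(b\in Y\cap\gB_\delta).\]
Choose $n$ so that $\varphi$ is over $\gB_{e_n}$ and the nodes $t=\eta\rest(n+1)$ and $t_i=\eta_i\rest(n+1)$ are distinct. Put $p=p^\eta_{n+1}$ and $p_i=p^{\eta_i}_{n+1}$.

For $b\in\gB_{\gamma_t}$, by $(\dagger)$ the right side says that the images under $\pi_{n+1}$ of $(\ell_t,p)$ and the $(\ell_{t_i},p_i)$ force $\varphi(\bar x,b)$. Since $\pi_{n+1}$ realizes $\mathbf g$ over $\gB_{e_{n+1}}$, this is equivalent to a formula $\psi(p,p_1,\dots,p_r,b)$ over $\gB_{e_n}$.

If the interval of $t_i$ precedes that of $t$, then $p_i\in\gB_{\beta_t}$. We eliminate the other $p_i$ one at a time, starting with the last interval. At each step the remaining arguments lie in $\gB_{\beta_{t_i}}$, so clause (ii) for plans replaces $p_i$ by parameters from $\gB_{e_n+2}$. We obtain $\chi$ over $\gB_{\beta_t}$ with
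\[b\in E_a\iff\chi(p,b)\qquad(b\in Y\cap\gB_{\gamma_t}).\]
As $a\in|p|$, the formula $\chi$ is correct at $p$ for all $b\in\gB_{\gamma_t}$. By elementarity it is correct at $p$, contradicting the choice of $p$.
\end{proof}

Fix $\beta,\mathbf p$ as in \ref{A1}. We now show that one formula serves on a whole cone. Let $q$ realize $\mathbf p$ over $\gB_\beta$. Take $\gamma>\beta$ such that $\gB_\gamma$ contains $q$ and is closed under $g$. Let $p\le q$ be generic over $\gB_\gamma$. By \ref{force}(d) it realizes $\mathbf p$ over $\gB_\beta$, so some $\chi$ over $\gB_\beta$ is correct at $p$.

Let $b\in Y$, and let $p'\le p$ be generic over a model in the chain containing $\gB_\gamma$, $b$ and $g(b)$. Some $\chi'$ over $\gB_\beta$ is correct at $p'$. Let $\vartheta(x,y)$ say that $y\in Y$ and that $\chi(x,y),\chi'(x,y)$ have the same truth values as $\chi(p',b),\chi'(p',b)$. Then $p'\Vdash\vartheta(x,b)$.

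Consider the conditions which either force $\vartheta(x,y)$ for some $y$, or have no strengthening that does. They form a dense open set over $\gB_\beta$, which therefore contains $q$. So $q\Vdash\vartheta(x,b_0)$ for some $b_0\in\gB_\gamma$. Hence $\vartheta(p,b_0)$ and $\vartheta(p',b_0)$ hold. By genericity $p$ accepts or rejects $b_0$, and $p'$ accepts or rejects $b$. Thus
\begin{align*}
p'\text{ accepts }b&\iff\chi'(p',b)\iff\chi'(p',b_0)\iff p'\text{ accepts }b_0\\
&\iff p\text{ accepts }b_0\iff\chi(p,b_0)\iff\chi(p',b).
\end{align*}

Call an $N$-internal $u\subseteq X$ \emph{suitable} for $b$ if the following holds. Whenever $q'\le p$ decides $\chi(x,b)$, and $|q'|$ is inside $u$ or disjoint from $u$, we have $|q'|\subseteq u$ iff $q'\Vdash\chi(x,b)$. Taking a generic $p'\le q'$ above shows that $g(b)$ is suitable. If $u,u'$ are both suitable, then $|p|\cap(u\setminus u')$ is null, since otherwise a condition inside it decides $\chi(x,b)$.

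Let $G(b)$ be the first suitable set. Then $G$ is definable, and $(|p|,\lfloor\nu(|p|)/2\rfloor,G)$ is an approximation.

\stage{Stage B: Interchanging limits}

\begin{claim}\label{fub}
Let $j\ge1$, and in $W_j$ let $V$ be an ultrafilter on a countable set $T$. Let $C\subseteq X$ be $N$-internal with $\nu(C)-r>I$. There is no $\Delta\subseteq C\times T$ such that every row $\Delta_a$ is a member of $V$, and every column $\Delta^t$ is $N$-internal of norm $\le r+1$.
\end{claim}

\begin{proof}
Apply \ref{comp}(c) in $W_{k+1}$ to the norm $\max(0,\nu-r)$. Apply it in $W_{k+2}$ to the resulting ideal, and so on. For $m>k$ this gives a proper $\sigma$-complete ideal $J_m$ of $W_m$ on $C$, containing every $N$-internal set of norm $\le r+1$.

Put $V_j=V$ and $T_j=T$. By \ref{comp}(d), $W_{m+1}$ has a countable $T_{m+1}\subseteq T_m$ meeting every member of $V_m$. So $V_m$ extends to an ultrafilter $V_{m+1}$ containing $T_{m+1}$. We now have a task of kind (C). Suppose that $\Delta$ exists. Let the task be treated at a $\delta$ for which $\gB_\delta$ is closed under taking rows and columns of $\Delta$. By \ref{cons}, traces on $\gB_{\delta+1}$ are definable there, from $\gB_\delta$ and finitely many generators.

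There are only countably many $a_l$. So we can choose $t_i$ earlier than all generators occurring in the definitions of the traces of the rows $\Delta_{a_l}$. The trace of $\Delta_{a_l}$ on the model generated by $\gB_\delta$ and $t_i$ is then defined by a formula over $\gB_\delta$. This formula has no solution $t\in\gB_\delta$, because $\Delta^t$ lies in $\gB_\delta$ and in all $J_m$, so that $a_l\notin\Delta^t$. Hence it has no solution at all, and
\[a_l\notin\Delta^{t_i}\qquad\text{for all }l.\]

Now consider the trace of the column $\Delta^{t_i}$, and eliminate the $a$-generators from its definition. We get $K\subseteq C\times T^{r'}$, definable over $\gB_\delta$, and a tuple $\bar t$ of $t$-generators. They satisfy $a\in\Delta^{t_i}\Leftrightarrow a\in K^{\bar t}$ for all $a\in C\cap\gB_\delta$, and also for $a=a_l$ with $l$ large.

Choose $m\ge r'$ and $n$ so that $K$ has level $m$ and lies in $\gB_{e_n}$. The row of $c_{m,n}$ belongs to $V$ and to $\gB_\delta$, so it contains $t_i$. Thus $c_{m,n}\in K^{\bar t}$. The entries of $\bar t$ lie in $T_m$, so $(\ddagger)$ gives $K^{\bar t}\in U_{m,n}$. If $l$ is large and $a_l$ realizes $\mathbf u_{m,n}$, then $a_l\in K^{\bar t}$. So $a_l\in\Delta^{t_i}$, a contradiction.
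\end{proof}

\stage{Stage C: Separation}
Let $(D,r,G)$ be an approximation of level $m+1$. Put $n=\lfloor(\nu(D)-r)/2\rfloor$, so $n>I$. Let $\cX$ be the $N$-internal family of all $C\subseteq D$ with $\nu(C)\ge r+n$.

\begin{claim}\label{sep}
For each $C\in\cX$, some $W_m$-internal set separates
\[Z^+=\{b:C\subseteq G(b)\}\quad\text{from}\quad Z^-=\{b:C\cap G(b)=\emptyset\}.\]
\end{claim}

\begin{proof}
Work in $W_{m+1}$ and suppose not. By \ref{comp}(a), there is a countable $Y_0$ such that no $W_m$-internal set, and so no $N$-internal set, separates $(Z^+\cap Y_0,Z^-\cap Y_0)$. Let $T=(Z^+\cap Y_0)\times(Z^-\cap Y_0)$. For $N$-internal $z\subseteq Y$ put
\[T(z)=\{(b,b')\in T:b\notin z\text{ or }b'\in z\}.\]
These sets have the finite intersection property. Otherwise a finite Boolean combination of the $z$'s would separate, and it would be $N$-internal by \ref{facts}(3). Extend them to an ultrafilter $V$.

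Now define $\Delta\subseteq C\times T$ externally by $\Delta_a=T(E_a)$. Its rows belong to $V$. Its column at $(b,b')$ is $C\setminus(g(b)\setminus g(b'))$. This set is covered by $C\cap(G(b)\setminus g(b))$ and $C\cap(g(b')\setminus G(b'))$, so it has norm $\le r+1$. This contradicts \ref{fub}.
\end{proof}

\stage{Stage D: From level $m+1$ to level $m$}
We keep the notation of Stage C. In both cases below we define, in $W_m$, when an $N$-internal $u\subseteq X$ \emph{fits} $b$. We check that $G(b)$ fits $b$, and that any two sets fitting $b$ are close. Then we let $G'(b)$ be the first set fitting $b$.

\emph{Case 1: $m<k$.} Then $\cX$ is $W_{m+1}$-finite. Choose in $W_{m+1}$ separating sets $z_C$ as in \ref{sep}. By \ref{facts}(3), the family $(z_C)_{C\in\cX}$ is $W_m$-internal. Say that $u$ fits $b$ if, for all $C\in\cX$,
\[C\subseteq u\Rightarrow b\in z_C\qquad\text{and}\qquad C\cap u=\emptyset\Rightarrow b\notin z_C.\]
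Clearly $G(b)$ fits $b$. If $u,u'$ both fit, then $D\cap(u\setminus u')\notin\cX$. So $\nu(D\cap(u\sd u'))\le r+n$, and $(D,r+n+1,G')$ is an approximation of level $m$.

\emph{Case 2: $m\ge k$.} We first define a norm on $\cX$, working in $N$. Call $\cA\subseteq\cX$ \emph{$s$-dense} if there are $D_1\subseteq D$ and $r_1\ge r+n$ such that $\nu(D_1)\ge r_1+s$, and every subset of $D_1$ of norm $\ge r_1$ includes a member of $\cA$.

Suppose that $D_1,r_1$ witness that $\cA\cup\cB$ is $2s$-dense. If every subset of $D_1$ of norm $\ge r_1+s$ includes a member of $\cA$, then $\cA$ is $s$-dense. Otherwise a counterexample witnesses that $\cB$ is $s$-dense. Hence
\[\rho(\cA)=\min\{j:\cA\text{ is not }2^j\text{-dense}\}\]
is a norm. Since $\cX$ is $n$-dense, $\rho(\cX)>I$. For each $u$, the family of $C$ which meet both $u$ and its complement is not $1$-dense: one of $D_1\cap u$ and $D_1\setminus u$ has norm $\ge r_1$. So this family has $\rho$-norm $0$.

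Put $\rho_k=\rho$. For $i\ge k$, let $\rho_{i+1}=\rho_i^\sigma$, computed in $W_{i+1}$ and viewed as a norm. Apply \ref{comp}(b) in $W_{m+1}$ to $\rho_m$ and
\[P^b=\{C\in\cX:C\subseteq G(b)\},\qquad Q^b=\{C\in\cX:C\cap G(b)=\emptyset\}.\]
Its hypotheses hold by the previous paragraph and \ref{sep}. We get a $\rho_m$-positive $\cA$ and a family $(h^b)$, both $W_m$-internal, such that each $\cA\cap(h^b\sd P^b)$ is $\rho_m$-null.

Apply \ref{comp}(c) on the floors $m,m-1,\dots,k+1$ in turn. This gives an $N$-internal $\rho$-positive $\cB$ such that $\cA\cap\cB'$ is $\rho_m$-positive for every $N$-internal $\rho$-positive $\cB'\subseteq\cB$. If $m=k$, take $\cB=\cA$. Let $\rho(\cB)=j+1$, so $j>I$, and let $D_1,r_1$ witness that $\cB$ is $2^j$-dense.

Call a subset of $\cX$ \emph{small} if it is $\rho_m$-null, when $m>k$, and if it has $\rho$-norm $\le j-2$, when $m=k$. This notion is definable in $W_m$. Say that $u$ fits $b$ if
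\[\cA\cap\bigl(h^b\sd\{C\in\cX:C\subseteq u\}\bigr)\]
is small. Then $G(b)$ fits $b$.

Suppose that $u,u'$ both fit $b$, and that $D_2=D_1\cap(u\setminus u')$ has norm $\ge r_1+2^{j-1}$. Then $\cB'=\{C\in\cB:C\subseteq D_2\}$ is $2^{j-1}$-dense, so $\rho(\cB')\ge j$. But $\cA\cap\cB'$ is covered by the two small sets belonging to $u$ and $u'$. For $m>k$ this contradicts the choice of $\cB$. For $m=k$ it gives $\rho(\cB')\le j-1$, again a contradiction.

Hence $\nu(D_1\cap(u\sd u'))\le r_1+2^{j-1}$. Since $\nu(D_1)\ge r_1+2^j$, the triple $(D_1,\ r_1+2^{j-1}+1,\ G')$ is an approximation of level $m$.

\medskip
By Stage A and finitely many applications of Stage D, there is an approximation of level $0$. This proves the Main Theorem \ref{main}. \qed

\section{Isomorphisms and compactness}

\begin{conclusion}\label{iso}
Let $N$ be as in \ref{main}, and let $f:A\to B$ be any isomorphism between $N$-internal structures. Let $\varphi(x,y)$ be a formula, where $x,y$ are tuples, and let $\nu$ be an adequate norm on a set $X$ of $x$-tuples of $A$. Then there are an internal $D\subseteq X$, an integer $r<\nu(D)$ with $\nu(D)-r$ nonstandard, and an \emph{internal} map $f'$ from $y$-tuples of $A$ to $y$-tuples of $B$, such that for every $b$
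\[B\models\varphi(f(a),f'(b))\iff A\models\varphi(a,b)\]
for all $a\in D$ outside an internal set of norm $\le r$.
\end{conclusion}

\begin{proof}
Let $E(a,c)$ mean $B\models\varphi(f(a),c)$. Its rows are internal, and its column at $c$ is $\varphi(X,f^{-1}(c))$. Take $D,R,r$ from \ref{main}. Choose internally $f'(b)$ to be some $c$ with $\nu(D\cap(R^c\sd\varphi(X,b)))\le r$; the tuple $f(b)$ is one such $c$. The conclusion holds with $r+1$ in place of $r$.
\end{proof}

For example, let $(a_i,b_i)_{i<n}$ be an internal ladder of any nonstandard length, so $\varphi(a_i,b_j)$ holds iff $i<j$. Let $2\le K\le n^{1/\log\log n}$. The norm of \ref{ex}(2) on $\{a_i:i<n\}$ is adequate. So on some internal subladder $D$ of length greater than $K$, the single internal map $f'$ locates every $f(b_j)$ relative to $f[D]$, up to a fraction $1/K$ of $D$.

If few tuples are indistinguishable on $D$, the local conclusion becomes global. We give one instance.

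\begin{definition}
For a vertex $b$ of a graph let $\chi_b$ be $1$ on the neighbours of $b$ and $-1$ elsewhere. A graph with a finitely additive probability measure $\mathbf m$ on all sets of vertices is \emph{$\varepsilon$-random} if points have measure $\le\varepsilon$, and every product of two or four functions $\chi_b$, with distinct $b$, has integral of absolute value $\le\varepsilon$.

A graph is \emph{quasirandom} if it is $0$-random for some measure, or if it has $n<\omega$ vertices and is $n^{-1/3}$-random for the uniform measure.
\end{definition}

Almost all finite graphs are quasirandom, by the Chernoff bound. So are all large Paley graphs, by Weil's bound.

\begin{conclusion}\label{graphs}
If $N$ is as in \ref{main} and believes that $A$ is a quasirandom graph, then every isomorphism $f$ from $A$ onto an internal graph is internal.
\end{conclusion}

\begin{proof}
We may assume that $A$ is externally infinite. Use the norm of \ref{ex}(3) with $\delta=n^{-1/6}$ if $A$ has $n$ vertices, and with $\delta=2^{-d}$ if it is $0$-random. It is adequate. Apply \ref{main} to the relation ``$f(a)$ is adjacent to $c$''. We get $D$, of measure $w\ge\delta$, and $R$. On $D$, each $R^c$ differs from the neighbourhood of $f^{-1}(c)$ by an infinitesimal fraction of $w$. Note that $\varepsilon/w$ is infinitesimal.

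Call a pair $\{b,b'\}$ \emph{close} if $\chi_b,\chi_{b'}$ differ on at most a quarter of $D$. The functions $\chi_b\chi_{b'}$ for different pairs have inner products of size $\le\varepsilon$. Given $s$ close pairs, the Cauchy--Schwarz inequality yields
\[(sw/2)^2\le w(s+s^2\varepsilon),\]
so $s\le8/w$. Thus the set $Z$ of vertices belonging to close pairs has infinitesimal measure.

For $b\notin Z$, the vertex $f(b)$ is the unique $c$ such that $R^c$ and the neighbourhood of $b$ differ on at most a tenth of $D$. So $f$ is internal outside $Z$. Any two neighbourhoods differ on a set of measure $\ge(1-\varepsilon)/2$, and hence somewhere outside $Z$. So the remaining values of $f$ are determined internally by adjacency.
\end{proof}

\begin{conclusion}[global choice]
For every isomorphism-closed class $\mathcal P$ of finite graphs there is a class $Q$ of graphs such that first order logic with the Lindstr\"om quantifier $Q$ is fully compact, and $Q$ agrees with $\mathcal P$ on all finite quasirandom graphs.
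\end{conclusion}

\begin{proof}
Begin with the quasirandom members of $\mathcal P$, and add graphs by recursion on the ordinals $\xi$. Choose a limit ordinal $\theta>\xi+\omega$ above all cardinals used so far. Let $Q_\xi$ be the set of graphs in $V_\theta$ already put in $Q$. Let $M_\xi$ be a $|V_\theta|^+$-saturated elementary extension of $(V_{\theta+n})_{n<\omega}$, and construct $N_\xi\succ M_\xi$ as in \S4, with cardinal $\lambda_\xi$. Put into $Q$ all graphs isomorphic to externally infinite members of $Q_\xi^{N_\xi}$. These are $0$-random: take the standard part of the internal measure and extend it to all subsets. So $Q$ consists of quasirandom graphs.

By \ref{cons}, the graphs added at step $\xi$ have cardinality $\lambda_\xi^+$, as does every infinite internal graph of $N_\xi$. No graph of this cardinality is added at another step. Hence $Q\cap V_\theta=Q_\xi$. By \ref{graphs}, a graph in the lowest sort of $N_\xi$ belongs to $Q$ iff it belongs to $Q_\xi^{N_\xi}$. By induction on formulas, satisfaction in the extended logic is therefore computed correctly by $N_\xi$ for structures in that sort.

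Given a finitely satisfiable theory, take $\xi$ so that $V_\theta$ contains it and models of all its finite parts. By saturation $M_\xi$, and hence $N_\xi$, has a structure which internally satisfies each of its sentences. This structure is a model of the theory.
\end{proof}

\begin{thebibliography}{MkSh:375}

\bibitem[De84]{De} K. J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem[Ga76]{Ga} H. Gaifman, \emph{Models and types of Peano's arithmetic}, Ann. Math. Logic \textbf{9} (1976), 223--306.

\bibitem[HL66]{HL} J. D. Halpern and H. L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. \textbf{124} (1966), 360--367.

\bibitem[HLe71]{HLe} J. D. Halpern and A. L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem[Na74]{Na} I. Namioka, \emph{Separate continuity and joint continuity}, Pacific J. Math. \textbf{51} (1974), 515--531.

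\bibitem[Sh:g]{Shg} S. Shelah, \emph{Cardinal arithmetic}, Oxford University Press, 1994.

\bibitem[RuSh:84]{RS} M. Rubin and S. Shelah, \emph{On the elementary equivalence of automorphism groups of Boolean algebras; downward Skolem--L\"owenheim theorems and compactness of related quantifiers}, J. Symbolic Logic \textbf{45} (1980), 265--283.

\bibitem[Sh:107]{Sh107} S. Shelah, \emph{Models with second order properties IV. A general method and eliminating diamonds}, Ann. Pure Appl. Logic \textbf{25} (1983), 183--212.

\bibitem[MkSh:375]{MS} A. H. Mekler and S. Shelah, \emph{Some compact logics---results in ZFC}, Ann. of Math. \textbf{137} (1993), 221--248.

\bibitem[Sh:384]{Sh384} S. Shelah, \emph{Compact logics in ZFC: complete embeddings of atomless Boolean rings}, preprint.

\bibitem[Sh:405]{Sh405} S. Shelah, \emph{Vive la diff\'erence II. The Ax--Kochen isomorphism theorem}, Israel J. Math. \textbf{85} (1994), 351--390.

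\bibitem[Sh:482]{Sh482} S. Shelah, \emph{Compactness of the quantifier on ``Complete embedding of BA's''}, arXiv preprint, January 2016.

\bibitem[Sh:509]{Sh509} S. Shelah, \emph{Vive la diff\'erence III}, arXiv:math/0112237.

\bibitem[Sh:800]{Sh800} S. Shelah, \emph{On complicated models}, preprint.

\end{thebibliography}
\end{document}
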